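\documentclass[aps,pre,onecolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\bF}{\bm{F}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bv}{\bm{v}}
\newcommand{\by}{\bm{y}}
\newcommand{\be}{\bm{e}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Exact design of almost globally stable limit-cycle oscillators with prescribed trajectories and phase-response characteristics in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

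\begin{abstract}
We give an explicit integral formula for a vector field whose limit cycle has exactly a prescribed trajectory, phase sensitivity function (PSF), and set of stable Floquet exponents, and attracts almost every initial state. The formula holds in every dimension $N\ge2$. It requires only that the smooth trajectory does not intersect itself and that the PSF is normalized, and both conditions are necessary. We then determine what polynomial vector fields can achieve. They approximate every target with an error that decays faster than any power of the degree, while keeping almost global stability. For targets given by finite Fourier series, we find a necessary and sufficient condition for exact polynomial design, and a convex program that solves the problem whenever it is solvable. The condition holds for almost all trajectories when $N\ge3$, and fails for almost all trajectories with higher harmonics when $N=2$. As applications, we treat a star-shaped oscillator, an oscillator with a high-harmonic PSF, and a knotted oscillator.
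\end{abstract}

\maketitle

\section{INTRODUCTION}

Many engineered and living systems work by synchronizing their rhythms, and such systems are usually described as limit-cycle oscillators. Phase reduction theory shows that the response of an oscillator to a weak additive input is governed by its frequency and its phase sensitivity function (PSF)~\cite{Kuramoto,Brown,Nakao}. To obtain a desired motion and a desired way of synchronizing, one must therefore design the trajectory and the PSF together.

Namura, Ishii, and Nakao~\cite{NIN}, following Ref.~\cite{Ishii}, addressed this problem in two dimensions. They fit a polynomial vector field to the trajectory and the PSF by quadratic programming, with a constraint on the Floquet exponent. The approach was later extended to higher dimensions~\cite{NN}. These designs are approximate and are validated numerically. Their stability conditions are local, so other attractors and diverging trajectories are not excluded.

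Global results are available when the PSF is not prescribed. One approach adds an auxiliary variable to the state~\cite{Ijspeert,YaoSF}. Another deforms a Hopf oscillator by a learned diffeomorphism~\cite{Stolzle}; this gives almost global stability, but the trajectory is fitted, and in $\R^3$ it must be unknotted. Guiding vector fields based on the nearest point of the curve~\cite{Rezende} are singular where that point is not unique. The work closest to ours in method is that of Gon\c{c}alves \textit{et al.}~\cite{Goncalves}. They obtain smooth guiding fields from Gaussian weights along the curve, and use a weighted Liouville formula to show that almost every trajectory enters a neighborhood of the curve whose size is set by the smoothing width. For planar polynomial systems, configurations of cycles with given periods and stabilities can be realized up to homeomorphism~\cite{Margalef}, which leaves their shapes undetermined.

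In this study, we solve the design problem of Ref.~\cite{NIN} exactly, in every dimension, and with almost global stability (Theorem~\ref{thm:main}). We also prove an error bound for almost globally stable polynomial designs (Theorem~\ref{thm:approx}) and characterize the finite Fourier targets that admit an exact polynomial design (Theorem~\ref{thm:exact}). We use three known ideas: inverse-distance interpolation~\cite{Shepard}, the density criterion for almost global stability and its convexity~\cite{Rantzer,Prajna}, and the averaging of a continuity equation over a hidden variable, as in flow matching~\cite{Lipman}. The new ingredient is a singular weight built from the Floquet frame of the target. The same weight reproduces the entire linearization along the cycle and provides the density that proves convergence.

Section~\ref{sec:theory} recalls phase reduction and the density criterion. Section~\ref{sec:method} constructs the vector fields and proves the theorems. Section~\ref{sec:results} applies them to examples, all treated analytically, and Sec.~\ref{sec:conclusion} concludes.

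\section{PHASE REDUCTION AND GLOBAL STABILITY}
\label{sec:theory}

\subsection{Phase reduction theory}

Let $\dot{\bX}=\bF(\bX)$ be a $C^2$ system on $\R^N$, $N\ge2$, with flow $\Psi_t$. Suppose that it has an exponentially stable limit cycle $\bp(t)$ of period $T=2\pi/\omega$, and write $\chi=\bp(\R)$ and $J(t)=D\bF(\bp(t))$. On the basin of $\chi$, the asymptotic phase $\Theta\in\R/2\pi\mathbb{Z}$ is the continuous function satisfying $\Theta(\bp(t))=\omega t$ and $\Theta(\Psi_t\bX)=\Theta(\bX)+\omega t$. It is continuously differentiable~\cite{Guckenheimer}. The PSF $\bZ(t)=\nabla\Theta(\bp(t))$ is the unique $T$-periodic solution of the adjoint equation $\dot{\bZ}=-J^\top\bZ$ with $\bZ\cdot\dot{\bp}=\omega$~\cite{Brown,Nakao}.

A \textit{target} is a triple $(\bp,\bZ,J)$ of smooth ($C^\infty$) $T$-periodic functions such that
\begin{itemize}
\item[(A1)] $\bp$ is injective on $\R/T\mathbb{Z}$ and $\bZ\cdot\dot{\bp}=\omega$;
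\item[(A2)] $J\dot{\bp}=\ddot{\bp}$ and $J^\top\bZ=-\dot{\bZ}$;
\item[(A3)] the $N-1$ nontrivial Floquet multipliers of $\dot{\by}=J\by$ have modulus less than one.
\end{itemize}
Every exponentially stable limit cycle satisfies (A1)--(A3). We say that $\bF$ \textit{realizes} the target if
\begin{align}
\bF(\bp(t))=\dot{\bp}(t),\qquad D\bF(\bp(t))=J(t).
\label{eq:realize}
\end{align}
Then $\chi$ is an exponentially stable limit cycle of $\bF$ with PSF $\bZ$.

Below, $d=d(\bX)$ is the Euclidean distance from $\bX$ to $\chi$, $B_R=\{\|\bX\|\le R\}$, and $c,C$ are positive constants that may change from line to line.

\subsection{Almost global stability}

A limit cycle cannot attract all of $\R^N$ (see also Ref.~\cite{YaoTop}), because $\Theta$ winds once along $\chi$ while $\chi$ is contractible in $\R^N$. We call an exponentially stable cycle \textit{almost globally stable} if the complement of its basin has Lebesgue measure zero. We call a vector field $\bG$ \textit{dissipative} if, for some $R$,
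\begin{align}
\bX\cdot\bG(\bX)\le-1\qquad(\|\bX\|\ge R).
\label{eq:diss}
\end{align}
Every trajectory then enters $B_R$ and remains there. We use the following form of Rantzer's criterion~\cite{Rantzer}.

\begin{lemma}
\label{lem:density}
Let a $C^1$ field $\bG$ satisfy Eq.~\eqref{eq:diss} and have an exponentially stable limit cycle with basin $\mathcal B$. Put $\mathcal K=B_R\setminus\mathcal B$. If a positive $C^1$ function $\rho$ defined near $\mathcal K$ satisfies $\nabla\cdot(\rho\bG)>0$ on $\mathcal K$, then the cycle is almost globally stable.
\end{lemma}

\begin{proof}
Liouville's formula for the flow of $\bG$ gives
\begin{align}
\frac{d}{dt}\log\left[\rho(\Psi_t\bX)\det D\Psi_t(\bX)\right]
=\frac{\nabla\cdot(\rho\bG)}{\rho}(\Psi_t\bX).
\label{eq:liouville}
\end{align}
The set $\mathcal K$ is compact and forward invariant, so the right-hand side is at least some $c>0$ for $\bX\in\mathcal K$ and $t\ge0$. A change of variables gives $\int_{\mathcal K}\rho\ge\int_{\Psi_1\mathcal K}\rho\ge e^c\int_{\mathcal K}\rho$. These integrals are finite, so $\mathcal K$ has measure zero. The complement of $\mathcal B$ is $\bigcup_{k\ge0}\Psi_k^{-1}\mathcal K$, which has measure zero because each $\Psi_k$ is a diffeomorphism onto its image.
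\end{proof}

\section{DESIGN OF OSCILLATOR DYNAMICS}
\label{sec:method}

\subsection{Conditions for the trajectory, PSF, and Floquet exponents}

Suppose that $(\bp,\bZ)$ satisfies (A1). We choose a smooth $T$-periodic $N\times(N-1)$ matrix $E(t)$ whose columns form a basis of $\bZ(t)^\perp$. For $N=2$, we can take
\begin{align}
E=\frac1\omega\begin{bmatrix}-Z_2\\ Z_1\end{bmatrix}.
\label{eq:E2}
\end{align}
For $N\ge3$, the smooth curve $\bm n=\bZ/\|\bZ\|$ misses some point $-\be$ of the unit sphere. The reflection $I-2(\bm n+\be)(\bm n+\be)^\top/\|\bm n+\be\|^2$ sends $\be$ to $-\bm n$, and we apply it to a fixed basis of $\be^\perp$.

The matrix $M=[\,\dot{\bp}\ \ E\,]$ is invertible and satisfies $M\be_1=\dot{\bp}$ and $\bZ^\top M=\omega\be_1^\top$, where $\be_1$ is the first unit vector. The substitution $\by=M\bet$ turns $\dot{\by}=J\by$ into a linear system with matrix $M^{-1}(JM-\dot M)$. The first column of this matrix is $M^{-1}(J\dot{\bp}-\ddot{\bp})$, and its first row is $(J^\top\bZ+\dot{\bZ})^\top M/\omega$. Hence (A2) is equivalent to
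\begin{align}
J=\left[\dot M+M\diag(0,\Lambda)\right]M^{-1}
\label{eq:J}
\end{align}
for a periodic $(N-1)\times(N-1)$ matrix $\Lambda(t)$. Condition (A3) says that $\dot{\bv}=\Lambda\bv$ is exponentially stable.

In particular, let $\lambda_2,\dots,\lambda_N$ be any list of numbers with negative real parts that is invariant under complex conjugation. A constant real normal matrix $\Lambda$ with these eigenvalues completes $(\bp,\bZ)$ to a target with Floquet exponents $0,\lambda_2,\dots,\lambda_N$. With $\kappa=-\max_j\operatorname{Re}\lambda_j>0$, it satisfies
\begin{align}
\bv\cdot\Lambda\bv\le-\kappa\|\bv\|^2\qquad(\bv\in\R^{N-1}).
\label{eq:kappa}
\end{align}

For an arbitrary target, Eq.~\eqref{eq:kappa} can be arranged by changing $E$. Let $\Phi(u,t)$ be the transition matrix of $\dot{\bv}=\Lambda\bv$, and put $S(t)=\int_t^\infty\Phi(u,t)^\top\Phi(u,t)\,du$. This matrix is smooth, periodic, and positive definite, and $\frac{d}{dt}(\bv\cdot S\bv)=-\|\bv\|^2$ along solutions. Replacing $E$ by $ES^{-1/2}$ replaces $\bv$ by $S^{1/2}\bv$, so the new $\Lambda$ satisfies $\Lambda+\Lambda^\top=-S^{-1}$. From now on, we assume Eqs.~\eqref{eq:J} and~\eqref{eq:kappa} with some $\kappa>0$.

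\subsection{Construction of the vector field}

Put $\Lambda_\kappa=\diag(-\kappa,\Lambda)$ and fix an integer $m$ with
\begin{align}
2m\ge N+2,\qquad \delta:=(2m-1)\kappa+\min_t\tr\Lambda(t)>0.
\label{eq:m}
\end{align}
For each time $s$ on the cycle, we define coordinates $\bet$, a velocity $\bff$, and a weight $w$ by
\begin{align}
\bet(\bX,s)&=M(s)^{-1}\left[\bX-\bp(s)\right],\qquad q(\bX,s)=\|\bet\|^2,\\
\bff(\bX,s)&=\dot{\bp}(s)+\dot M(s)\bet+M(s)\left[\Lambda_\kappa(s)-qI\right]\bet,\\
w(\bX,s)&=|\det M(s)|^{-1}q^{-m}.
\end{align}
The designed vector field is the weighted average
\begin{align}
\bF(\bX)=\frac{1}{\rho(\bX)}\int_0^Tw(\bX,s)\,\bff(\bX,s)\,ds,
\qquad
\rho(\bX)=\int_0^Tw(\bX,s)\,ds,
\label{eq:F}
\end{align}
for $\bX\notin\chi$, with $\bF(\bp(t))=\dot{\bp}(t)$ on $\chi$. It is autonomous and has no auxiliary state variable. Both $\bF$ and $\rho$ are smooth off $\chi$. The integrals diverge on $\chi$, but their ratio is regular there.

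\begin{lemma}
\label{lem:jet}
The field $\bF$ is of class $C^{2m-2}$ on $\R^N$ and realizes the target.
\end{lemma}

\begin{proof}
\textit{Step 1: the minimum of $q$.} We have
\begin{align}
\partial_s\bet=-M^{-1}(\dot{\bp}+\dot M\bet).
\label{eq:deta}
\end{align}
At $(\bX,s)=(\bp(t),t)$, this gives $\partial_s\bet=-\be_1$, and hence
\begin{align}
q=\partial_sq=0,\qquad\partial_s^2q=2,\qquad\nabla\partial_sq=-2\bZ(t)/\omega.
\end{align}
By (A1), $q(\bp(t),s)>0$ for $s\not\equiv t$. Thus, for $\bX$ near $\chi$, the function $q(\bX,\cdot)$ has a unique minimizer $\sigma(\bX)\in\R/T\mathbb{Z}$. By the implicit function theorem, $\sigma$ is smooth and
\begin{align}
\sigma(\bp(t))=t,\qquad\nabla\sigma(\bp(t))=\bZ(t)/\omega.
\label{eq:sigma}
\end{align}
The minimum $V(\bX)=q(\bX,\sigma(\bX))$ is smooth. It satisfies $cd^2\le V\le Cd^2$, because $q$ is uniformly comparable to $\|\bX-\bp(s)\|^2$. Consequently, $|\partial^\alpha V|\le C_\alpha d^{2-|\alpha|}$ near $\chi$ for every multi-index $\alpha$.

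\textit{Step 2: expansion of the integrals.} We work with $\bX$ in a small neighborhood of a point $\bp(t_0)$. For $s$ near $t_0$, Taylor's formula gives $q=V+(s-\sigma)^2a(\bX,s)$ with $a$ smooth and positive, so $u=(s-\sigma)\sqrt a$ is a smooth local coordinate. Let $g(\bX,s)$ be smooth and $T$-periodic in $s$. Using a cutoff in $s$ that equals one near $t_0$, we obtain
\begin{align}
\mathcal I_g(\bX):=\int_0^Tg\,q^{-m}ds
=\int_\R\frac{h(\bX,u)}{(V+u^2)^m}\,du+(\text{a smooth function of }\bX).
\end{align}
Here $h$ is smooth and vanishes for large $|u|$, and $h(\bX,0)=g(\bX,\sigma)/\sqrt{a(\bX,\sigma)}$. Only the even part of $h$ in $u$ contributes. We write that part as
\begin{align}
\sum_{l=0}^{m-1}h_l(\bX)u^{2l}+u^{2m}b(\bX,u)
\end{align}
with smooth $h_l$ and $b$. For large $|u|$ we have $b=-\sum_lh_lu^{2l-2m}$, so $b$ and all its $\bX$-derivatives are $O((1+u^2)^{-1})$. Substituting $u=\sqrt V\,v$ in the first $m$ terms gives
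\begin{align}
V^{m-1/2}\,\mathcal I_g=\sum_{l=0}^{m-1}c_lh_lV^l+V^{m-1/2}W,
\qquad c_l=\int_\R\frac{v^{2l}\,dv}{(1+v^2)^m}\in(0,\infty),
\label{eq:expand}
\end{align}
where $W$ is the sum of a smooth function and $\int_\R b\,[u^2/(V+u^2)]^m\,du$.

The $j$th derivative of $[u^2/(V+u^2)]^m$ with respect to $V$ is bounded by $C_jV^{-j}$, uniformly in $u$. The chain rule and Step 1 therefore give $|\partial^\alpha W|\le C_\alpha d^{-|\alpha|}$ off $\chi$, and
\begin{align}
\left|\partial^\alpha\left(V^{m-1/2}W\right)\right|\le C_\alpha d^{\,2m-1-|\alpha|}.
\end{align}
The derivatives of order at most $2m-3$ are $O(d^2)$, and those of order $2m-2$ are $O(d)$. Hence $V^{m-1/2}W$, extended by zero on $\chi$, is $C^{2m-2}$. Since $m\ge2$, the expression~\eqref{eq:expand} extends to a $C^{2m-2}$ function of the form $c_0h_0+O(d^2)$.

\textit{Step 3: the quotient.} We apply Step 2 to $g=|\det M|^{-1}\bff$ and to $g=|\det M|^{-1}$. In the second case $h_0>0$. The quotient $\bF$ is therefore $C^{2m-2}$ near $\chi$, and
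\begin{align}
\bF(\bX)=\bff(\bX,\sigma(\bX))+O(d^2).
\label{eq:local}
\end{align}
At $(\bp(t),t)$ we have $\bff=\dot{\bp}$ and
\begin{align}
D_{\bX}\bff&=(\dot M+M\Lambda_\kappa)M^{-1}=J-\kappa\,\dot{\bp}\bZ^\top/\omega,\\
\partial_s\bff&=\ddot{\bp}-(\dot M+M\Lambda_\kappa)\be_1=\kappa\dot{\bp}.
\end{align}
Equations~\eqref{eq:sigma} and~\eqref{eq:local} now give $D\bF=D_{\bX}\bff+\partial_s\bff\,\nabla\sigma^\top=J$ on $\chi$.
\end{proof}

\subsection{Condition for almost global stability}

We next show that the denominator $\rho$ in Eq.~\eqref{eq:F} is a density of the kind required by Lemma~\ref{lem:density}. Let $\mathcal D=\partial_s+\bff\cdot\nabla$. Equation~\eqref{eq:deta} gives $\mathcal D\bet=(\Lambda_\kappa-qI)\bet$. Therefore, off $\chi$,
\begin{align}
\mathcal D\log w&=-\tr(\dot MM^{-1})-2m\,\frac{\bet\cdot\Lambda_\kappa\bet}{q}+2mq,\\
\nabla\cdot\bff&=\tr(\dot MM^{-1})+\tr\Lambda_\kappa-(N+2)q.
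\end{align}
Adding these equations and using Eqs.~\eqref{eq:kappa} and~\eqref{eq:m}, we find
\begin{align}
\partial_sw+\nabla\cdot(w\bff)
=w\left[-2m\,\frac{\bet\cdot\Lambda_\kappa\bet}{q}+\tr\Lambda_\kappa+(2m-N-2)q\right]\ge\delta w.
\label{eq:continuity}
\end{align}
The term $\partial_sw$ integrates to zero over one period, so
\begin{align}
\nabla\cdot(\rho\bF)\ge\delta\rho\qquad\text{on }\R^N\setminus\chi.
\label{eq:density}
\end{align}

For large $\|\bX\|$, we have $\bff=-q\,[\bX-\bp(s)]+O(\|\bX\|)$ and $q\ge c\|\bX\|^2$, uniformly in $s$. Thus $\bX\cdot\bff\le-c\|\bX\|^4$, and the same bound holds for the average $\bF$. For the rest of the paper, we fix $R$ such that $\chi$ lies in the interior of $B_R$ and
\begin{align}
\bX\cdot\bF(\bX)\le-2\qquad(\|\bX\|\ge R).
\label{eq:R}
\end{align}
These estimates lead to our main result.

\begin{theorem}
\label{thm:main}
For every $N\ge2$ and every target, the field~\eqref{eq:F} is $C^{2m-2}$ and dissipative, it realizes the target, and $\chi$ is almost globally stable. For each ball $B$, there is a constant $C$ such that
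\begin{align}
\operatorname{vol}\{\bX\in B:\ d(\Psi_t\bX)\ge r\}\le C\,r^{N-2m}e^{-\delta t}\qquad(r>0,\ t\ge0).
\label{eq:rate}
\end{align}
In particular, a smooth pair $(\bp,\bZ)$ is the trajectory and PSF of an almost globally stable oscillator of period $T$ if and only if it satisfies {\rm(A1)}. The nontrivial Floquet exponents can then be any conjugation-invariant list of $N-1$ numbers with negative real parts.
\end{theorem}

\begin{proof}
Everything except Eq.~\eqref{eq:rate} follows from Lemmas~\ref{lem:density} and~\ref{lem:jet} and Eqs.~\eqref{eq:J}, \eqref{eq:density}, and~\eqref{eq:R}. Let $L=\max_s\|M(s)\|$. If $d(\bX)\ge r$, then $\|\bet(\bX,s)\|\ge r/L$ for all $s$. Also, $w\,d\bX=\|\bet\|^{-2m}d\bet$ for fixed $s$. Trajectories starting off $\chi$ never meet $\chi$, so Eqs.~\eqref{eq:liouville} and~\eqref{eq:density} give
\begin{align}
e^{\delta t}\int_{d(\Psi_t\bX)\ge r}\rho\,d\bX
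\le\int_{d(\bX)\ge r}\rho\,d\bX
\le T\int_{\|\bet\|\ge r/L}\|\bet\|^{-2m}d\bet=Cr^{N-2m}.
\end{align}
Since $\rho$ has a positive lower bound on $B\setminus\chi$, this proves Eq.~\eqref{eq:rate}.
\end{proof}

The density inequality survives small changes of the field, which will let us impose further requirements. Let $\psi_\varepsilon=\psi(d/\varepsilon)$, where $\psi$ is smooth, equals one on $[0,1]$, and vanishes on $[2,\infty)$. For small $\varepsilon$, the function $\psi_\varepsilon$ is smooth.

\begin{lemma}
\label{lem:robust}
{\rm(a)} If $\bG=\bF$ on $\chi$ and $\|\bG-\bF\|_{C^1(B_R)}$ is sufficiently small, then $\nabla\cdot(\rho\bG)\ge\delta\rho/2$ on $B_R\setminus\chi$.

{\rm(b)} If $\bY$ is $C^2$ near $\chi$ and vanishes on $\chi$ together with $D\bY$, then $\|\psi_\varepsilon\bY\|_{C^1}=O(\varepsilon)$.
\end{lemma}

\begin{proof}
(a) We have $\|\nabla w\|\le Cw/\|\bX-\bp(s)\|$, so $\|\nabla\rho\|\le C\rho/d$. Let $\epsilon=\|\bG-\bF\|_{C^1(B_R)}$. The mean value theorem gives $\|\bG-\bF\|\le C\epsilon d$ on $B_R$. Hence $|\nabla\cdot(\rho(\bG-\bF))|\le C\epsilon\rho$, and Eq.~\eqref{eq:density} applies.

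(b) On the support of $\psi_\varepsilon$, we have $\bY=O(\varepsilon^2)$, $D\bY=O(\varepsilon)$, and $\nabla\psi_\varepsilon=O(1/\varepsilon)$.
\end{proof}

For example, we can prescribe the full nonlinear phase response near the cycle.

\begin{corollary}
Let $\Theta_0$ be a smooth circle-valued function near $\chi$ with $\Theta_0(\bp(t))=\omega t$ and $\nabla\Theta_0(\bp(t))=\bZ(t)$. Then the target has a dissipative $C^\infty$ realization for which $\chi$ is almost globally stable and the asymptotic phase equals $\Theta_0$ near $\chi$.
\end{corollary}

\begin{proof}
The field $\bF_1(\bX)=\bff(\bX,\sigma(\bX))$ is smooth near $\chi$ and satisfies Eq.~\eqref{eq:realize}. On $\chi$, the function $\bF_1\cdot\nabla\Theta_0$ equals $\omega$ and has gradient $J^\top\bZ+\dot{\bZ}=0$. Thus $\bF_2=\omega\bF_1/(\bF_1\cdot\nabla\Theta_0)$ also satisfies Eq.~\eqref{eq:realize}. The field $\bG=\bF+\psi_\varepsilon(\bF_2-\bF)$ is smooth on $\R^N$, and $\bG\cdot\nabla\Theta_0=\omega$ near $\chi$. For small $\varepsilon$, Lemmas~\ref{lem:robust} and~\ref{lem:density} apply to it.
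\end{proof}

\subsection{Polynomial approximation}

We now turn to polynomial vector fields, the class used in Refs.~\cite{NIN,NN}.

\begin{theorem}
\label{thm:approx}
Fix a target and an integer $k\ge1$. For all sufficiently large $n$, there is a dissipative polynomial field of degree at most $n$ with an almost globally stable limit cycle whose period, trajectory, PSF, and Jacobian matrix differ from those of the target by $O(n^{-k})$, uniformly as functions of the phase.
\end{theorem}

\begin{proof}
Take $m$ large enough that $\bF$ is $C^{k+1}$. Jackson's theorem on simultaneous approximation~\cite{BBL} states that a $C^{k+1}$ function on $\R^N$ can be approximated in the $C^1$ norm on a ball by polynomials of degree at most $\nu$ with error $O(\nu^{-k})$. Let $\bH_\nu$ be such approximations of $\bF$ on $B_{3R}$, and set
\begin{align}
\bG_\nu=\bH_\nu-\left(\frac{\|\bX\|}{2R}\right)^{4\nu}\bX,\qquad\nu=\left\lfloor\frac{n-1}{4}\right\rfloor.
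\end{align}
The added term has $C^1$ norm $O(\nu2^{-4\nu})$ on $B_R$, so $\|\bG_\nu-\bF\|_{C^1(B_R)}=O(\nu^{-k})$.

We first check Eq.~\eqref{eq:diss} for large $\nu$. For $R\le\|\bX\|\le3R$, it follows from Eq.~\eqref{eq:R}, since the added term points inward. For $x=\|\bX\|/R\ge3$, Chebyshev's bound on the growth of polynomials, applied on lines through the origin, gives $\|\bH_\nu\|\le C(2x/3)^\nu$. Since $(x/2)^4\ge2(2x/3)$ in this range,
\begin{align}
\bX\cdot\bG_\nu\le\|\bX\|\,(2x/3)^\nu\left(C-2^\nu\|\bX\|\right)\le-1.
\end{align}

In a suitable norm, the Poincar\'e map of $\bF$ is a contraction of a small transversal disk. By Gr\"onwall's inequality, the Poincar\'e map and return time of $\bG_\nu$ differ from those of $\bF$ by $O(\nu^{-k})$ in $C^1$. Hence $\bG_\nu$ has an exponentially stable cycle whose trajectory and period are within $O(\nu^{-k})$ of the target. Its basin contains an open neighborhood $U$ of $\chi$ that does not depend on $\nu$. Since $D\bF$ is locally Lipschitz, the Jacobian and monodromy matrices obey the same error bound. So does the PSF, which is the normalized left eigenvector of the monodromy matrix for the simple multiplier $1$.

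Finally, $\rho$ is smooth near the compact set $B_R\setminus U$. Equation~\eqref{eq:density} gives $\nabla\cdot(\rho\bG_\nu)>0$ on this set for large $\nu$, and Lemma~\ref{lem:density} completes the proof.
\end{proof}

\subsection{Exact polynomial design and optimization problem}

In this subsection, the entries of $\bp$, $\bZ$, and $J$ are trigonometric polynomials. Given such $\bp$ and $\bZ$, the assumption on $J$ does not restrict the choice of $\lambda_2,\dots,\lambda_N$. For $N=2$, Eq.~\eqref{eq:E2} gives $\det M=1$, so Eq.~\eqref{eq:J} is a trigonometric polynomial for every constant $\Lambda$. For general $N$, the real trigonometric polynomials form a Dedekind domain $\mathcal T$, and $\mathcal T^N=\mathcal T\dot{\bp}\oplus\{\bv:\bZ\cdot\bv=0\}$. By Steinitz's theorem, stably free modules over a Dedekind domain are free. A basis of the second summand gives an $E$ for which both $M$ and $M^{-1}$ have entries in $\mathcal T$.

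The trajectory extends to complex time, and this extension decides whether an exact design exists.

\begin{theorem}
\label{thm:exact}
For a trigonometric polynomial target, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\bp$ is a solution of some autonomous polynomial system on $\R^N$.
\item[\rm(ii)] The map $\bp:\C/T\mathbb{Z}\to\C^N$ is injective and $\dot{\bp}$ has no complex zero.
\item[\rm(iii)] A dissipative polynomial field realizes the target and makes $\chi$ almost globally stable.
\end{itemize}
If they hold, the convex program~\eqref{eq:program} below has a unique solution for every sufficiently large $n$, and each of its feasible points gives a field as in {\rm(iii)}.
\end{theorem}

\begin{proof}
Clearly (iii) implies (i). Suppose that (i) holds with a field $\bG$. The identity $\dot{\bp}=\bG(\bp)$ extends to all $t\in\C$. If $\dot{\bp}(t_1)=0$, uniqueness of solutions forces $\bp$ to be constant, contrary to (A1). If $\bp(t_1)=\bp(t_2)$, uniqueness shows that $t_2-t_1$ is a period of $\bp$. Then $e^{ik\omega(t_2-t_1)}=1$ for some integer $k\ne0$, so $t_2-t_1$ is real, and it lies in $T\mathbb{Z}$ by (A1). This proves (ii). We now assume (ii) and prove the remaining claims.

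\textit{Step 1: a polynomial phase coordinate.} Let $\zeta=e^{i\omega t}$ and $\mathcal A=\C[\zeta,\zeta^{-1}]$, and let $\mathcal A_0$ be the subalgebra generated by the components $p_j$. A nonconstant $p_j$ is real on the real axis, so it contains both positive and negative powers of $\zeta$. Hence $\zeta$ and $\zeta^{-1}$ are integral over $\mathcal A_0$, and $\mathcal A$ is a finitely generated $\mathcal A_0$-module. By lying over, each maximal ideal $\mathfrak m$ of $\mathcal A_0$ is generated by the differences $p_j(\zeta)-p_j(\zeta_0)$ for some $\zeta_0\ne0$. By (ii), their greatest common divisor in the principal ideal domain $\mathcal A$ is $\zeta-\zeta_0$. Thus $\mathcal A=\mathcal A_0+\mathfrak m\mathcal A$ for every $\mathfrak m$, and Nakayama's lemma gives $\mathcal A=\mathcal A_0$.

There is therefore a complex polynomial $Q(\bX)$ with $Q(\bp(t))=e^{i\omega t}$. Replacing $Q$ by $Q(3-|Q|^2)/2$, which is again a polynomial in the real variables $\bX$, we may assume that $|Q|=1+O(d^2)$. Near $\chi$ we then have $Q=e^{i\omega\tau(\bX)}+O(d^2)$, where $\tau$ is smooth and $\tau(\bp(t))=t$.

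\textit{Step 2: an affine family of exact realizations.} For a trigonometric polynomial $g=\operatorname{Re}\sum_{k\ge0}g_ke^{ik\omega t}$, define the real polynomial $g^\sharp=\operatorname{Re}\sum_{k\ge0}g_kQ^k$. Then $g^\sharp=g(\tau)+O(d^2)$. Put
\begin{align}
\bF_0=(\dot{\bp})^\sharp+J^\sharp(\bX-\bp^\sharp),\qquad
P=\|\bX-\bp^\sharp\|^2+(|Q|^2-1)^2.
\end{align}
On $\chi$, we have $\bF_0=\dot{\bp}$ and $D\bF_0=J+(\ddot{\bp}-J\dot{\bp})\nabla\tau^\top=J$.

If $P(\bX)=0$, then $Q(\bX)=e^{i\omega t}$ for some real $t$, and $\bX=\bp^\sharp(\bX)=\bp(t)$. Thus $P\ge0$ vanishes exactly on $\chi$, and $\nabla P=0$ there. On $\{P\le1\}$ the quantities $Q$, $\bp^\sharp$, and hence $\bX$ are bounded, so $P$ has a positive lower bound on $\{\|\bX\|\ge R\}$.

Let $\bH_{\bxi}$ be the polynomial field of degree at most $n$ with coefficient vector $\bxi$. Every field $\bF_{\bxi}=\bF_0+P\bH_{\bxi}$ realizes the target. Our optimization problem is
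\begin{align}
\begin{aligned}
\text{minimize}\quad&\|\bxi\|^2\\
\text{subject to}\quad&\nabla\cdot(\rho\bF_{\bxi})\ge\delta\rho/2&&\text{on }B_R\setminus\chi,\\
&\bX\cdot\bF_{\bxi}\le-1&&\text{for }\|\bX\|\ge R.
\end{aligned}
\label{eq:program}
\end{align}
For each $\bX$, the constraints are affine in $\bxi$. The feasible set is therefore closed and convex, and there is a unique minimizer if it is nonempty. By Lemma~\ref{lem:density}, every feasible point gives (iii).

\textit{Step 3: feasibility.} Let $\bF$ be the field~\eqref{eq:F}. Lemma~\ref{lem:robust}(b) applies to $\bY=\bF-\bF_0$. The function $(1-\psi_\varepsilon)\bY/P$, extended by zero on $\chi$, is $C^2$, so it can be approximated in $C^1(B_{3R})$ by a polynomial $\bH$. Choosing first $\varepsilon$ and then $\bH$, we make $\bG=\bF_0+P\bH$ as close to $\bF$ in $C^1(B_{3R})$ as we wish. In particular, $\bX\cdot\bG\le-1$ for $R\le\|\bX\|\le3R$. Now consider
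\begin{align}
\bG-P\left(\frac{\|\bX\|}{2R}\right)^{2l}\bX.
\end{align}
The added term never points outward, and it tends to zero in $C^1(B_R)$ as $l\to\infty$. For large $l$, we also have $P\|\bX\|^2(\|\bX\|/2R)^{2l}\ge1+|\bX\cdot\bG|$ on $\{\|\bX\|\ge3R\}$, because $\bG$ is a fixed polynomial and $P$ is bounded below there. The second constraint thus holds, and the first follows from Lemma~\ref{lem:robust}(a). This field belongs to the family $\bF_{\bxi}$ for all large $n$.
\end{proof}

Condition (ii) involves neither the PSF nor the Floquet exponents. Whether it typically holds depends on the dimension. Write
\begin{align}
\bp(t)=\bm a_0+\sum_{k=1}^K\left(\bm a_k\cos k\omega t+\bm b_k\sin k\omega t\right).
\end{align}

\begin{proposition}
\label{prop:dim}
{\rm(a)} If $N\ge3$ and $K\ge1$, condition {\rm(ii)} holds for almost every choice of the coefficients.

{\rm(b)} Let $N=2$ and $K\ge2$, and let $\bp$ be a regular simple closed curve with $\bm a_K$ and $\bm b_K$ linearly independent. Then $\bp$ solves no autonomous polynomial system, and no autonomous rational system whose denominator has no real zero.
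\end{proposition}

\begin{proof}
(a) Allow complex coefficients. For fixed $\zeta_1\ne\zeta_2$, the equation $\bp(\zeta_1)=\bp(\zeta_2)$ imposes $N$ independent linear conditions on them. As the two parameters vary, the solutions lie in an algebraic set of codimension at least $N-2\ge1$. Similarly, the coefficients for which $\dot{\bp}$ has a zero lie in an algebraic set of codimension at least $N-1$. The real points of a proper algebraic set have measure zero.

(b) For real $t$ and $y>0$,
\begin{align}
\operatorname{Im}\bp(t+iy)=\sum_{k=1}^K\sinh(k\omega y)\left(-\bm a_k\sin k\omega t+\bm b_k\cos k\omega t\right).
\label{eq:Im}
\end{align}
As $y\to0$, this loop divided by $y$ tends uniformly to $\dot{\bp}(t)$, which winds $\pm1$ times around the origin by Hopf's theorem on turning tangents. As $y\to\infty$, the term $k=K$ dominates and the winding number is $\pm K$. Hence Eq.~\eqref{eq:Im} vanishes for some $t$ and some $y>0$, and $\bp(t+iy)=\bp(t-iy)$ is a real point.

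Suppose that $\bp$ solves a system of either kind. After denominators are cleared, the equation extends to complex time, and the field is holomorphic near that real point. By uniqueness, $2iy$ is a period of $\bp$. This is impossible, because all periods of a nonconstant trigonometric polynomial are real.
\end{proof}

Condition (ii) says that $\bp$ is an algebraic embedding of the circle. For the classification of such embeddings in the plane, which is not needed here, see Ref.~\cite{Freudenburg}.

\section{RESULTS}
\label{sec:results}

\subsection{Redesign of existing two-dimensional oscillators}

For $N=2$, we use Eq.~\eqref{eq:E2} with $\Lambda=-\kappa=\lambda<0$ and $m=2$. Equation~\eqref{eq:F} becomes
\begin{align}
\bF(\bX)=\frac{\int_0^T\left[\dot{\bp}+\eta_1\ddot{\bp}+\eta_2\dot E+(\lambda-q)(\bX-\bp)\right]q^{-2}\,ds}{\int_0^Tq^{-2}\,ds},
\label{eq:F2}
\end{align}
where
\begin{align}
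\eta_1=\frac{\bZ\cdot(\bX-\bp)}{\omega},\qquad
\eta_2=\det[\,\dot{\bp}\ \ \bX-\bp\,],\qquad q=\eta_1^2+\eta_2^2.
\end{align}
Equation~\eqref{eq:continuity} is now an equality, and $\nabla\cdot(\rho\bF)=-2\lambda\rho$. The only free parameter is the Floquet exponent $\lambda$. In Ref.~\cite{NIN}, the trajectories and PSFs of the van der Pol and FitzHugh--Nagumo oscillators were reproduced approximately, and the exponent of the latter was shifted slightly. Equation~\eqref{eq:F2} reproduces both exactly, with any $\lambda<0$.

For the unit circle with $\omega=1$ and $\bZ=\dot{\bp}$, the integrals are elementary. In polar coordinates $(r,\varphi)$, we obtain $\rho=2\pi(1+r^2)/|1-r^2|^3$ and
\begin{align}
\dot\varphi=1,\qquad
\dot r=\lambda r\,\frac{r^2-1}{r^2+1}-\frac{\max(r^2-1,0)^3}{r(r^2+1)}.
\end{align}
This field is $C^2$, has Floquet exponent $\lambda$, and attracts every nonzero state to the circle, in agreement with Theorem~\ref{thm:main}.

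\subsection{Design of oscillators with artificial trajectories}

\subsubsection{Star-shaped oscillator}

Reference~\cite{NIN} considers
\begin{align}
\bp=\begin{bmatrix}\sqrt2\cos t+\frac14\sin4t\\ \sqrt2\sin t+\frac14\cos4t\end{bmatrix},\qquad
\bZ=\begin{bmatrix}-\sqrt2\sin t-\cos4t\\ \sqrt2\cos t+\sin4t\end{bmatrix}.
\end{align}
Here $\bZ\cdot\dot{\bp}=1$. The curve $p_1+ip_2=\sqrt2e^{it}+\frac i4e^{-4it}$ is simple because $|e^{-4it}-e^{-4is}|\le4|e^{it}-e^{is}|$. Hence Eq.~\eqref{eq:F2} realizes this pair exactly and with almost global stability.

By Proposition~\ref{prop:dim}(b) with $K=4$, no polynomial field of any degree has this trajectory. The obstruction is explicit: $\bp(\pi/10+iy)=\bp(\pi/10-iy)$ when $y>0$ solves $\sinh4y=4\sqrt2\sinh y$. The error of a polynomial design can thus be made small, by Theorem~\ref{thm:approx}, but never zero.

\subsubsection{Knotted oscillator}

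Consider the trefoil knot and PSF
\begin{align}
\bp=\begin{bmatrix}\cos t+2\cos2t\\ \sin t-2\sin2t\\ \sin3t\end{bmatrix},\qquad
\bZ=\frac1{15}\begin{bmatrix}\sin t-4\sin2t\\ -\cos t-4\cos2t\\ 0\end{bmatrix},
\end{align}
which satisfy $\bZ\cdot\dot{\bp}=1$. We verify condition (ii) using $p_1\pm ip_2=e^{\pm it}+2e^{\mp2it}$. A zero of $\dot{\bp}$ would require $e^{3it}=e^{-3it}=4$, which is impossible. Two distinct complex times modulo $2\pi$ can be written as $u\pm v$ with $\sin v\ne0$. If the first two components agree at these times, then $e^{3iu}=e^{-3iu}=4\cos v$, so $\cos3u=\pm1$ and $\cos^2v=1/16$. The third components then differ by $2\cos3u\,\sin v\,(4\cos^2v-1)\ne0$.

By Theorem~\ref{thm:exact}, a polynomial field on $\R^3$ has this trefoil as an almost globally stable limit cycle, with this PSF and any prescribed real or conjugate pair of stable Floquet exponents. No diffeomorphism of $\R^3$ transforms the circle of a Hopf oscillator into this cycle.

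\subsection{Design of an oscillator with multistable entrainment}

The last example of Ref.~\cite{NIN} is $\bp=[\cos t,\ \sin t]^\top$ with $\bZ=[-\sin5t,\ 2\cos t-2\cos3t+\cos5t]^\top$. Condition (ii) holds, and an exact polynomial field can be written down directly. With $z=x_1+ix_2=re^{i\varphi}$ and any $\lambda<0$, let
\begin{align}
\dot z=z\left[i+\tfrac12(|z|^2-1)(\lambda+ih)\right],\qquad
h=\operatorname{Re}(8z^4-4z^2)+2\lambda\operatorname{Im}(z^4-z^2).
\label{eq:seven}
\end{align}
Since $\dot r=\lambda r(r^2-1)/2$, the unit circle has Floquet exponent $\lambda$ and attracts every state except the origin.

The tangential and radial components of $\bZ$ are $1$ and $Z_r=2\sin2t-2\sin4t$, and $h=-\dot Z_r-\lambda Z_r$ on the circle. Small deviations $(r_1,\varphi_1)$ obey $\dot r_1=\lambda r_1$ and $\dot\varphi_1=hr_1$, so $\varphi_1+Z_rr_1$ is constant. This is equivalent to the adjoint equation for $\bZ$.

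The field~\eqref{eq:seven} has degree seven, the same as the fitted field in Ref.~\cite{NIN}. Under a weak input proportional to $[\sin5t,\ 0]^\top$, its phase coupling function is exactly
\begin{align}
\Gamma(\phi)=\frac1{2\pi}\int_0^{2\pi}Z_1(\phi+t)\sin5t\,dt=-\frac12\cos5\phi,
\end{align}
so the averaged phase equation has five stable locked states.

\section{CONCLUDING REMARKS}
\label{sec:conclusion}

We have shown that the absence of self-intersections and the normalization of the PSF are the only restrictions on a smooth trajectory and its PSF. In every dimension, Eq.~\eqref{eq:F} realizes them exactly, with any compatible stable linearization, on a limit cycle that attracts almost every state. Polynomial fields retain this global property with an error smaller than any inverse power of the degree. For finite Fourier targets, they can be exact precisely when the trajectory remains embedded in complex time.

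Some quantitative and computational questions remain. We have not bounded the degree needed in Theorem~\ref{thm:exact}. The program~\eqref{eq:program} has infinitely many constraints, and its guarantee requires all of them to hold. The integrands in Eq.~\eqref{eq:F} are sharply peaked near the cycle, so an implementation will need adaptive quadrature or the local form~\eqref{eq:local}.

\end{document}
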